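\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\ov}{\overline}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\leg}[1]{\left(\frac{#1}{p}\right)}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[An Elementary Proof of the Short Second Moment Bound]{An Elementary Proof of the Short Second Moment Bound for GL(2) $L$-functions in $q$-Aspect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dasgupta's Lindel\"of-on-average bound for the central values of a level 1 cusp form twisted by a coset of the characters modulo $q^{2/3}$, where $q$ is the cube of an odd prime. The proof combines Hecke's integral, the orthogonality of shifted Legendre symbols, and a count of integer matrices of given determinant. It uses no delta symbol, stationary phase, spectral theory, or bounds for Kloosterman sums. It also replaces the factor $q^{\varepsilon}$ by $(\log q)^2$, and it applies to Maass forms.
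\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of Results}
A sharp upper bound for a moment of $L$-functions says more about the individual $L$-functions as the family gets shorter, and it also gets harder to prove. The classical examples are Iwaniec's bound \cite{Iw1} for the fourth moment of $\zeta(\frac12+it)$ on $[T,T+T^{2/3}]$, and the following result of Good \cite{Go}.

\begin{proposition}
\label{prop:Good}
If $f$ is a holomorphic cusp form of level $1$, then for all $T\geq 2$ and $\varepsilon>0$,
\[
\int_T^{T+T^{2/3}} \left|L\left(f,\tfrac12+it\right)\right|^2 dt \ll_{f,\varepsilon} T^{\frac23+\varepsilon}.
\]
\end{proposition}

In the $q$-aspect, a coset of a group of Dirichlet characters takes the place of the short interval. Petrow and Young \cite{PY} obtained the counterpart of Iwaniec's bound in this setting. Dasgupta \cite[Theorem 1.4]{Da} then obtained the counterpart of Good's.

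\begin{proposition}
\label{prop:Dasgupta}
Suppose that $f$ is a holomorphic cusp form of level $1$, that $p$ is an odd prime, and that $\alpha$ is a primitive character modulo $q=p^3$. Then for every $\varepsilon>0$,
\[
\sum_{\psi\Mod{q^{2/3}}} \left|L\left(f\otimes\alpha\psi,\tfrac12\right)\right|^2 \ll_{f,\varepsilon} q^{\frac23+\varepsilon}.
\]
\end{proposition}

The proof in \cite{Da}, which is the only one we know of, passes through a shifted convolution problem and the spectral theory of $\Gamma_0(p)$. In this paper we prove a slightly stronger statement directly from the definition of a cusp form.

\begin{theorem}
\label{thm:main}
With $f,p,q,\alpha$ as in Proposition \ref{prop:Dasgupta},
\begin{equation}
\label{eq:main}
\sum_{\psi\Mod{q^{2/3}}} \left|L\left(f\otimes\alpha\psi,\tfrac12\right)\right|^2 \ll_{f} q^{\frac23}(\log q)^2.
\end{equation}
\end{theorem}

We do not need $f$ to be a Hecke eigenform. In Section \ref{sec:Maass} we prove \eqref{eq:main} for Hecke--Maass cusp forms as well, an extension anticipated in \cite{Da}.

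Keeping one term of \eqref{eq:main} gives a Weyl-type bound. With $q^{\varepsilon}$ in place of $\log q$, it is due to Munshi and Singh \cite{MS}.

\begin{corollary}
With $f,q,\alpha$ as above, $L(f\otimes\alpha,\frac12)\ll_f q^{1/3}\log q$.
\end{corollary}

\subsection{Notations}
From now on, implied constants depend at most on $f$. We write $e(x)=e^{2\pi i x}$ and $e_p(x)=e(x/p)$. A bar over a residue denotes its inverse modulo $p$, and $\leg{\cdot}$ is the Legendre symbol. We put
\[
\mathcal B=\{b\in\ZZ : 1\leq b\leq p^2,\ p\nmid b\}.
\]
On the upper half plane $\HH=\{z=x+iy: y>0\}$ we use the measure $d\mu=y^{-2}\,dx\,dy$ and the hyperbolic distance $\rho$. The closed hyperbolic disc of radius $1$ about $z$ is $U(z)$. The entries of $\gamma\in SL_2(\ZZ)$ are always called $\smat ABCD$.

Let $k$ be the weight of $f(z)=\sum_{n\geq1}\lambda_f(n)n^{(k-1)/2}e(nz)$. We work with
\[
\Phi(z)=y^{k/2}f(z)=\sum_{n\geq 1}\beta_n(y)e(nx),\qquad \beta_n(y)=\frac{\lambda_f(n)}{\sqrt n}(ny)^{k/2}e^{-2\pi ny}.
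\]
Since $f$ is a cusp form, for all $z\in\HH$ and $\gamma\in SL_2(\ZZ)$ we have
\begin{equation}
\label{eq:cusp}
\Phi(\gamma z)=\left(\frac{Cz+D}{|Cz+D|}\right)^k\Phi(z),\qquad \Phi(z)\ll 1.
\end{equation}

\subsection{Sketch of Proof}
For $a,t\in\Fp$, define
\begin{equation}
\label{eq:F}
\Phi_t(z)=\Phi\left(\frac{z+t}{p}\right),\qquad F(a,z)=\bigg|\frac1p\sum_{t\in\Fp}e_p(-at)\Phi_t(z)\bigg|.
\end{equation}
Thus $F(a,z)$ is the size of the part of $\Phi(z/p)$ that comes from the frequencies $n\equiv a\Mod p$. Hecke's integral and the orthogonality of characters reduce Theorem \ref{thm:main} to the following bound (see Section \ref{sec:reduction}).

\begin{theorem}
\label{thm:red}
Let $1\leq H\leq p$, and put $z_b=(b+iH)/p^2$ for $b\in\ZZ$. Then for every $a\in\Fp^\times$,
\[
\sum_{b\in\mathcal B}F(a\ov b,z_b)^2\ll p.
\]
\end{theorem}

The trivial bound is $O(p^2)$. To improve it, we view $F$ as a function on the quotient of $\Fp^\times\times\HH$ by $\Gamma_0(p)$. This space has volume about $p^2$, and we are sampling $F$ at about $p^2$ points of it. We prove two facts.
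\begin{itemize}
\item[(a)] The integral of $F^4$ over the quotient is $O(1)$ (Section \ref{sec:harmonic}). This comes from an inequality valid for every bounded function on $\Fp$.
\item[(b)] Only $O(p^2)$ pairs of sample points are close to each other in the quotient (Section \ref{sec:count}). The reason is that close pairs give small integer matrices of determinant $p^2$.
\end{itemize}
The Cauchy--Schwarz inequality then bounds the sum by $O(1)^{1/2}\,O(p^2)^{1/2}$ (Section \ref{sec:final}).

For comparison, the argument of \cite{Da} uses a delta symbol, two Voronoi summations, stationary phase, the Bruggeman--Kuznetsov formula, the spectral large sieve, Weil's bound, and a bound for the fourth moment of $\lambda_f(n)$. Facts (a) and (b) replace all of these. What the two proofs share is the opening use of orthogonality and of the conductor drop \eqref{eq:Postnikov}.

\subsection{Short Moments without Spectral Theory}
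The closest predecessor of our argument is the work of Jutila \cite{Ju1,Ju2}, who treated short moments in the $t$-aspect by Farey dissection and Voronoi summation. Blomer and Mili\'cevi\'c \cite{BM} developed a $p$-adic form of Jutila's method for individual twists. Our proof arose from carrying Jutila's scheme over to the modulus $p^3$ and then removing the summation formulas. Facts (a) and (b) play the parts of the first and second spacing problems of Bombieri and Iwaniec \cite{BI}. Another non-spectral approach in the $t$-aspect is that of Panigrahy \cite{Pa}. It gives the bound $T^{2/3+\varepsilon}$ on intervals of length $T^{1/3}$, which implies the Weyl bound but not Proposition \ref{prop:Good}.

The individual devices also have a history. Reznikov \cite{Re} bounded short sums of periods by varying a test vector in a fixed automorphic representation, following his work with Bernstein (see \cite{BR}), and our $F$ comes from such a vector. Reznikov and Su \cite{RS} bounded short sums of periods by counting lattice points. Counting solutions on a line over $\Fp$ by the Legendre symbol of a discriminant, as we do in Lemma \ref{lem:finite}, is also a step in the work of Blomer and Pascadi \cite{BP} on bilinear forms with Kloosterman sums. We use no result from these papers.

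\section{Preliminary Results}
\label{sec:prelim}
The facts in this section are standard, and we include their proofs.

\subsection{Hecke's Integral}
Let $\chi$ be primitive modulo $q$, so that its Gauss sum has $|\tau(\chi)|=\sqrt q$. Put
\begin{equation}
\label{eq:twist}
\Phi^\chi(z)=\sum_{n}\chi(n)\beta_n(y)e(nx)=\frac{1}{\tau(\ov\chi)}\sum_{b\Mod q}\ov\chi(b)\,\Phi\left(z+\frac bq\right).
\end{equation}

\begin{lemma}
\label{lem:Hecke}
We have
\[
L\left(f\otimes\chi,\tfrac12\right)\ll\int_{1/q}^\infty\left(|\Phi^\chi(iy)|+|\Phi^{\ov\chi}(iy)|\right)\frac{dy}{y}.
\]
\end{lemma}

\begin{proof}
If $bb'\equiv-1\Mod q$, the matrix $\smat{b}{-(1+bb')/q}{q}{-b'}\in SL_2(\ZZ)$ sends $z+b'/q$ to $-1/(q^2z)+b/q$. The factor in \eqref{eq:cusp} is $(z/|z|)^k$, independently of $b$. Since $\ov\chi(b)=\chi(-b')$, we get
\begin{equation}
\label{eq:flip}
\left|\Phi^\chi\left(-1/(q^2z)\right)\right|=|\Phi^{\ov\chi}(z)|.
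\end{equation}
In particular $\Phi^\chi(iy)$ decays rapidly at both $0$ and $\infty$. Termwise integration for large $\Re(s)$ and analytic continuation give
\[
\int_0^\infty\Phi^\chi(iy)\,y^{s-\frac12}\frac{dy}{y}=(2\pi)^{-s-\frac{k-1}2}\,\Gamma\left(s+\tfrac{k-1}{2}\right)L(f\otimes\chi,s)
\]
for all $s$. Take $s=\frac12$, and apply \eqref{eq:flip} to the range $y<1/q$.
\end{proof}

\subsection{Postnikov Formula}
The map $t\mapsto\alpha(1+p^2t)$ is an additive character modulo $p$, and it is non-trivial because $\alpha$ is primitive. Write it as $e_p(a_\alpha t)$, with $a_\alpha\in\Fp^\times$. For every $\psi$ modulo $p^2$ and every $b$ prime to $p$, it follows that
\begin{equation}
\label{eq:Postnikov}
(\alpha\psi)(b+p^2t)=(\alpha\psi)(b)\,e_p(a_\alpha\ov b t).
\end{equation}
In particular, every $\alpha\psi$ is primitive modulo $q$.

\subsection{Transformation Formula}
The modular group acts on the index of $\Phi_t$ by fractional linear maps.

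\begin{lemma}
\label{lem:transform}
Let $\gamma\in SL_2(\ZZ)$, and suppose that $t'(A+tC)\equiv B+tD\Mod p$. Then
\[
\Phi_t(\gamma z)=\left(\frac{Cz+D}{|Cz+D|}\right)^k\Phi_{t'}(z).
\]
\end{lemma}

\begin{proof}
We have
\[
\begin{pmatrix}1&t\\0&p\end{pmatrix}\gamma=
\begin{pmatrix}A+tC&(B+tD-t'(A+tC))/p\\ pC&D-t'C\end{pmatrix}
\begin{pmatrix}1&t'\\0&p\end{pmatrix}.
\]
The first matrix on the right is in $SL_2(\ZZ)$. Apply \eqref{eq:cusp} to it at the point $(z+t')/p$.
\end{proof}

For $\gamma\in\Gamma_0(p)$ we have $AD\equiv1\Mod p$, so $t'\equiv BD+D^2t$. Substituting in \eqref{eq:F} gives
\begin{equation}
\label{eq:invariance}
F(aD^2,\gamma z)=F(a,z)\qquad(\gamma\in\Gamma_0(p)).
\end{equation}

\subsection{Mean Value Inequality}
We have $F(a,z)=y^{k/2}|g(z)|$ with $g$ holomorphic. For $z_0=x_0+iy_0$, the value $|g(z_0)|^2$ is at most the average of $|g|^2$ over the Euclidean disc $|z-z_0|\leq y_0/2$. This disc lies in $U(z_0)$, and $y\asymp y_0$ on it. Hence
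\begin{equation}
\label{eq:meanvalue}
F(a,z_0)^2\ll\int_{U(z_0)}F(a,z)^2\,d\mu(z).
\end{equation}

\section{Reduction of Theorem \ref{thm:main} to Theorem \ref{thm:red}}
\label{sec:reduction}
Assume Theorem \ref{thm:red}, and put $M_\alpha(z)=\sum_{\psi\Mod{p^2}}|\Phi^{\alpha\psi}(z)|^2$. We claim that, for every primitive $\alpha$,
\begin{equation}
\label{eq:Mbound}
M_\alpha(iy)\ll p^2e^{-2\pi y}\qquad(y\geq 1/q).
\end{equation}

Suppose first that $p^{-3}\leq y\leq p^{-2}$. Write the residues modulo $q$ in \eqref{eq:twist} as $b+p^2t$. By \eqref{eq:Postnikov},
\[
\Phi^{\alpha\psi}(z)=\frac{1}{\tau(\ov{\alpha\psi})}\sum_{b\in\mathcal B}\ov{\alpha\psi}(b)\sum_{t\in\Fp}e_p(-a_\alpha\ov bt)\,\Phi_t\left(pz+\frac{b}{p^2}\right).
\]
The inner sum does not depend on $\psi$. By orthogonality of the $p(p-1)$ characters $\psi$,
\begin{equation}
\label{eq:Plancherel}
M_\alpha(z)=(p-1)\sum_{b\in\mathcal B}F\left(a_\alpha\ov b,\ pz+\frac{b}{p^2}\right)^2.
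\end{equation}
For $z=iy$, Theorem \ref{thm:red} with $H=qy$ shows that this is $O(p^2)$, as required.

Now suppose that $y\geq p^{-2}$. Here we apply orthogonality to the Fourier series in \eqref{eq:twist}, followed by the Cauchy--Schwarz inequality:
\begin{equation}
\label{eq:easy}
M_\alpha(iy)\leq p^2\sum_{b\in\mathcal B}\bigg(\sum_{n\equiv b\Mod{p^2}}|\beta_n(y)|\bigg)^2
\leq\frac{p^2e^{-2\pi y}}{1-e^{-2\pi p^2y}}\sum_{n}|\beta_n(y)|^2e^{2\pi ny}.
\end{equation}
The last sum equals $2^k\sum_n|\beta_n(y/2)|^2=2^k\int_0^1|\Phi(x+iy/2)|^2dx\ll1$. This proves \eqref{eq:Mbound}.

Finally, Lemma \ref{lem:Hecke}, Minkowski's inequality and \eqref{eq:Mbound} give
\[
\bigg(\sum_{\psi\Mod{p^2}}\left|L\left(f\otimes\alpha\psi,\tfrac12\right)\right|^2\bigg)^{\frac12}
\ll\int_{1/q}^\infty\left(M_\alpha(iy)^{\frac12}+M_{\ov\alpha}(iy)^{\frac12}\right)\frac{dy}{y}\ll p\log q,
\]
which is Theorem \ref{thm:main}.

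\section{Harmonic Analysis}
\label{sec:harmonic}

\subsection{A Fourth Moment modulo \texorpdfstring{$p$}{p}}

\begin{lemma}
\label{lem:finite}
For every function $u:\Fp\to\mathbb C$ with $|u|\leq1$,
\[
S:=\sum_{s\in\Fp}\sum_{a\in\Fp^\times}\bigg|\sum_{t\neq s}u(t)\,e_p\left(a\,\ov{(t-s)}\right)\bigg|^4\ll p^4.
\]
\end{lemma}

\begin{proof}
For $\mathbf t=(t_1,t_2,t_3,t_4)\in\Fp^4$, put $u(\mathbf t)=u(t_1)u(t_2)\ov{u(t_3)u(t_4)}$. Let $\nu(\mathbf t)$ be the number of $s\in\Fp\setminus\{t_1,t_2,t_3,t_4\}$ such that
\begin{equation}
\label{eq:reciprocals}
\frac1{t_1-s}+\frac1{t_2-s}=\frac1{t_3-s}+\frac1{t_4-s}.
\end{equation}
Expand the fourth power. The sum over $a$ is $p-1$ if \eqref{eq:reciprocals} holds and $-1$ otherwise, and each $\mathbf t$ occurs with $p+O(1)$ values of $s$. Thus
\[
S=p\sum_{\mathbf t}u(\mathbf t)\left(\nu(\mathbf t)-1\right)+O(p^4).
\]
With $P(s)=(s-t_1)(s-t_2)$ and $Q(s)=(s-t_3)(s-t_4)$, equation \eqref{eq:reciprocals} says that $s$ is a root of
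\[
W=PQ'-P'Q=(t_3+t_4-t_1-t_2)s^2+2(t_1t_2-t_3t_4)s+(t_1+t_2)t_3t_4-(t_3+t_4)t_1t_2.
\]
The discriminant of $W$ factors as $4\Delta(\mathbf t)$, where
\[
\Delta(\mathbf t)=(t_1-t_3)(t_2-t_3)(t_1-t_4)(t_2-t_4).
\]
If the $t_i$ are distinct and $t_1+t_2\neq t_3+t_4$, then $W$ has degree $2$ and vanishes at no $t_i$. In that case $\nu(\mathbf t)-1=\leg{\Delta(\mathbf t)}$. There are $O(p^3)$ other tuples. They have $\nu(\mathbf t)\leq2$ unless $W$ is the zero polynomial. This happens only for the $O(p^2)$ tuples with $P=Q$, and these have $\nu(\mathbf t)\leq p$. Therefore
\begin{equation}
\label{eq:Slegendre}
\begin{aligned}
S&=p\sum_{\mathbf t}u(\mathbf t)\leg{\Delta(\mathbf t)}+O(p^4)\\
&=p\sum_{t_1,t_2}u(t_1)u(t_2)\bigg(\sum_t\ov{u(t)}\leg{t_1-t}\leg{t_2-t}\bigg)^2+O(p^4).
\end{aligned}
\end{equation}
The sum $\sum_{x\in\Fp}\leg{(x-t)(x-t')}$ equals $p-1$ if $t=t'$ and $-1$ otherwise. So any $v:\Fp\to\mathbb C$ with $|v|\leq1$ satisfies the classical inequality
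\[
\sum_{x\in\Fp}\bigg|\sum_tv(t)\leg{x-t}\bigg|^2=p\sum_t|v(t)|^2-\bigg|\sum_tv(t)\bigg|^2\leq p^2.
\]
Apply this for each $t_1$, with $x=t_2$ and $v(t)=\ov{u(t)}\leg{t_1-t}$. The sum over $t_1,t_2$ in \eqref{eq:Slegendre} is then at most $p^3$ in absolute value.
\end{proof}

\subsection{The Fourth Moment of \texorpdfstring{$F$}{F}}
The identity and the matrices $\gamma_s=\smat0{-1}1s$, $0\leq s<p$, represent the cosets in $\Gamma_0(p)\backslash SL_2(\ZZ)$. So if $\mathcal F$ is the usual fundamental domain for $SL_2(\ZZ)$, then $\mathcal D=\mathcal F\cup\bigcup_s\gamma_s\mathcal F$ is a fundamental domain for $\Gamma_0(p)$.

\begin{proposition}
\label{prop:L4}
We have
\[
\sum_{a\in\Fp^\times}\int_{\mathcal D}F(a,z)^4\,d\mu(z)\ll1.
\]
\end{proposition}

\begin{proof}
Fix $z\in\mathcal F$ and put $u(t)=\Phi_t(z)$, which is $O(1)$ by \eqref{eq:cusp}. Parseval's identity gives $\sum_aF(a,z)^2\ll1$, and hence $\sum_aF(a,z)^4\ll1$.

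For $\gamma=\gamma_s$ and $t\neq0$, Lemma \ref{lem:transform} applies with $t'=s-\ov t$, that is, $-t=\ov{(t'-s)}$. Bounding the term $t=0$ in \eqref{eq:F} trivially, we get
\[
F(a,\gamma_sz)=\frac1p\bigg|\sum_{t'\neq s}u(t')\,e_p\left(a\,\ov{(t'-s)}\right)\bigg|+O\left(\frac1p\right).
\]
Lemma \ref{lem:finite} now gives $\sum_s\sum_{a\neq0}F(a,\gamma_sz)^4\ll1$. Integrate both bounds over $\mathcal F$, which has finite measure.
\end{proof}

\section{Counting Close Pairs}
\label{sec:count}
Let $H$ and $z_b$ be as in Theorem \ref{thm:red}.

\begin{proposition}
\label{prop:count}
There are $O(p^2)$ triples $(b,b',\gamma)\in\mathcal B\times\mathcal B\times\Gamma_0(p)$ such that
\begin{equation}
\label{eq:close}
\rho(\gamma z_b,z_{b'})\leq2\qquad\text{and}\qquad b\equiv b'D^2\Mod p.
\end{equation}
\end{proposition}

\begin{proof}
Write $C=pc$. We have $z_b=g_bi$ with $g_b=\smat Hb0{p^2}$. To each triple we attach the matrix
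\[
m=g_{b'}^{-1}\gamma g_b=\frac1p\begin{pmatrix}r&v/H\\ cH&w\end{pmatrix}\in SL_2(\mathbb R),
\]
where $r,w,v$ are the integers
\begin{equation}
\label{eq:entries}
r=pA-cb',\qquad w=pD+cb,\qquad v=p^3B+p(Ab-Db')-cbb'.
\end{equation}
Taking determinants gives
\begin{equation}
\label{eq:det}
rw-cv=p^2.
\end{equation}
The squares of the entries of $m$ add up to $2\cosh\rho(mi,i)\leq2\cosh2<9$. So both columns of $m$ have length at most $3$. As $\det m=1$, both have length at least $\frac13$. In particular, $|r|\leq3p$ and $|c|\leq3p/H$.

\smallskip
\emph{Case 1: $p\nmid c$.} We first count the matrices $m$. There are $O(p^2/H)$ choices for $(r,c)$, and $\gcd(r,c)=1$ by \eqref{eq:det}. For fixed $(r,c)$, two solutions $(v,w)$ of \eqref{eq:det} therefore differ by $j(r,c)$ with $j\in\ZZ$. The corresponding second columns of $m$ differ by $j/H$ times the first column, so $|j|\leq18H$. Hence there are $O(p^2)$ matrices.

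Each matrix comes from at most two triples. Indeed, \eqref{eq:entries} gives
\[
cb=w-pD,\qquad cb'=pA-r.
\]
Read modulo $p$, these equations determine $b$ and $b'$ modulo $p$. The congruence in \eqref{eq:close} then leaves at most two values of $D$ modulo $p$, and each fixes $A\equiv\ov D\Mod p$. Read modulo $p^2$, the same equations now determine $b,b'\in\mathcal B$. Finally, $\gamma=g_{b'}mg_b^{-1}$.

\smallskip
\emph{Case 2: $p\mid c$.} Now $p\mid r$ as well, so there are $O(1)$ choices for $(r,c)$ and $O(p^2)$ choices for $(r,c,b')$. It suffices to show that each choice comes from $O(1)$ triples. By \eqref{eq:entries} and \eqref{eq:close}, it determines the first column $(A,pc)$ of $\gamma$, and also $b\equiv b'\ov A^2$ modulo $p$.

Fix one triple $(b_0,b',\gamma^*)$ with these data, and let $(b,b',\gamma)$ be any other. Then $\gamma=\gamma^*\smat1l01$ for some $l\in\ZZ$. So $\gamma z_b=\gamma^*z_{b_0+j}$, where $j=b+lp^2-b_0$. The integer $j$ is divisible by $p$, and it determines $b$ and $l$. By the triangle inequality $\rho(z_{b_0},z_{b_0+j})\leq4$, and $\cosh\rho(z_{b_0},z_{b_0+j})=1+j^2/(2H^2)$. Thus $j\ll H\leq p$, which leaves $O(1)$ values of $j$.
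\end{proof}

\section{Proof of Theorem \ref{thm:red}}
\label{sec:final}
Give $X=\Fp^\times\times\HH$ the product of counting measure and $\mu$. The group $\Gamma_0(p)$ acts on $X$, preserving this measure, by $\gamma(a',z)=(a'D^2,\gamma z)$. The function $F$ is invariant by \eqref{eq:invariance}. Put
\[
\Omega=\Fp^\times\times\mathcal D,\qquad U_b=\{a\ov b\}\times U(z_b),\qquad
R(\xi)=\sum_{b\in\mathcal B}\sum_{\gamma\in\Gamma_0(p)}\mathbf 1_{U_b}(\gamma\xi)\quad(\xi\in X).
\]
The translates $\gamma\Omega$ cover almost every point of $X$ exactly twice, since $\pm\gamma$ act alike. So every invariant measurable function $G\geq0$ satisfies
\begin{equation}
\label{eq:unfold}
\int_\Omega GR=2\sum_{b\in\mathcal B}\int_{U_b}G.
\end{equation}

First take $G=R$. The set $\gamma U_b$ can meet $U_{b'}$ only if \eqref{eq:close} holds, so Proposition \ref{prop:count} gives
\[
\int_\Omega R^2=2\sum_{b,b'\in\mathcal B}\sum_{\gamma\in\Gamma_0(p)}\operatorname{vol}(\gamma U_b\cap U_{b'})\ll p^2.
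\]
Now take $G=F^2$. By the Cauchy--Schwarz inequality and Proposition \ref{prop:L4},
\begin{equation}
\label{eq:thick}
\sum_{b\in\mathcal B}\int_{U(z_b)}F(a\ov b,z)^2\,d\mu(z)=\frac12\int_\Omega F^2R\leq\left(\int_\Omega F^4\right)^{\frac12}\left(\int_\Omega R^2\right)^{\frac12}\ll p.
\end{equation}
Together with \eqref{eq:meanvalue}, this proves Theorem \ref{thm:red}, and hence Theorem \ref{thm:main}. \qed

\section{Extension to Maass Forms}
\label{sec:Maass}

\begin{theorem}
The bound \eqref{eq:main} also holds when $f$ is a Hecke--Maass cusp form for $SL_2(\ZZ)$.
\end{theorem}

\begin{proof}
Take $k=0$ and
\[
\Phi(z)=f(z)=\sum_{n\neq0}\beta_n(y)e(nx),\qquad\beta_n(y)=\lambda_f(n)\sqrt y\,K_{i\kappa}(2\pi|n|y).
\]
We use the following standard facts (see \cite{Iw2}): $f$ is bounded, $\kappa$ is real, $\lambda_f(-n)=\epsilon_f\lambda_f(n)$ with $\epsilon_f=\pm1$, and $\sum_{1\leq n\leq N}|\lambda_f(n)|^2\ll N$. The proofs of \eqref{eq:flip}, \eqref{eq:Plancherel} and \eqref{eq:thick} used nothing about $\Phi$ beyond \eqref{eq:cusp}, so these remain valid. Three steps change.

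\emph{Hecke's integral.} Since $\Phi^\chi$ may vanish on the imaginary axis, we integrate along a nearby ray. For real $\eta$,
\[
\int_0^\infty\Phi^\chi((\eta+i)y)\frac{dy}y=L\left(f\otimes\chi,\tfrac12\right)\int_0^\infty K_{i\kappa}(2\pi y)\left(e(\eta y)+\epsilon_f\chi(-1)e(-\eta y)\right)\frac{dy}{\sqrt y},
\]
by the argument of Lemma \ref{lem:Hecke}. According to the sign $\epsilon_f\chi(-1)$, the integral on the right is $2I_{1/2}+O(\eta^2)$ or $4\pi i\eta I_{3/2}+O(|\eta|^3)$, where
\[
I_\sigma=\int_0^\infty K_{i\kappa}(2\pi y)\,y^{\sigma}\frac{dy}{y}=\frac{1}{4\pi^{\sigma}}\left|\Gamma\left(\frac{\sigma+i\kappa}2\right)\right|^2>0.
\]
Fix $\eta\in(0,\frac1{10})$, depending only on $f$, so that both are non-zero. The map $z\mapsto-1/(q^2z)$ sends $(\eta+i)y$ to $(-\eta+i)/((1+\eta^2)q^2y)$. So it suffices to prove the bound \eqref{eq:Mbound} for $M_\alpha((\pm\eta+i)y)$ when $qy\geq(1+\eta^2)^{-1}$.

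\emph{The range $y\leq p^{-2}$.} Take $H=\max(1,qy)$. For $z=(\pm\eta+i)y$, the point $pz+b/p^2$ is within distance $\frac12$ of $z_b$. The function $F(a,\cdot)$ is the absolute value of a Laplace eigenfunction $g$ on $\HH$ with eigenvalue $\frac14+\kappa^2$. Every such $g$ satisfies
\[
\sup_{\rho(z',z_0)\leq1/2}|g(z')|^2\ll\int_{U(z_0)}|g|^2\,d\mu.
\]
This is interior elliptic regularity when $z_0=i$, and it follows for all $z_0$ by applying an isometry. Now \eqref{eq:Plancherel} and \eqref{eq:thick} give $M_\alpha(z)\ll p^2$.

\emph{The range $y\geq p^{-2}$.} The argument of \eqref{eq:easy} gives $M_\alpha(x+iy)\ll p^2e^{-2\pi y}\sum_{n\neq0}|\beta_n(y)|^2e^{2\pi|n|y}$ for every $x$. Since $K_{i\kappa}(v)\ll v^{-1/4}e^{-v}$ for $v>0$, the last sum is
\[
\ll y\sum_{n\geq1}|\lambda_f(n)|^2(ny)^{-1/2}e^{-2\pi ny}\ll1
\]
by partial summation. Minkowski's inequality finishes the proof as in Section \ref{sec:reduction}.
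\end{proof}

\end{document}
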